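# A short proof that the q-heat flow is the Wasserstein gradient flow of the Rényi entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kell proved that, on a metric measure space where the Rényi entropy is geodesically K-convex, the L² gradient flow of the q-Cheeger energy is a gradient flow of that entropy in the p-Wasserstein space. We give a short proof of his theorem, including its converse. The proof needs no Hopf–Lax semigroup, no approximation of the reference measure and no regularisation of singular measures. It covers all 1 < p < 3 at once, without compactness or Ahlfors regularity.

## 1. Introduction

### Statement

Let $(X,d)$ be a complete separable metric space, and let $m$ be a Borel measure that is finite on bounded sets. Fix $1<p<3$ and $q=p/(p-1)$. Let $\mathcal P_p$ be the space of probability measures with finite $p$-th moment. Its distance is $W(\mu,\nu)=\min_\pi(\int d^p\,d\pi)^{1/p}$, the minimum being over couplings.

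Put
$$\ell(s)=\int_1^s a^{1-p}\,da,\qquad U(s)=\int_0^s\ell(a)\,da,\qquad \mathcal U(\nu)=\int U(\rho)\,dm+\ell(\infty)\,\nu^\perp(X),$$
where $\nu=\rho m+\nu^\perp$ is the Lebesgue decomposition. For $p\ne2$, this is Kell's Rényi entropy minus the constant $1/(3-p)$. For $p=2$, it is the Boltzmann entropy minus 1.

The inverse of $\ell$, extended by zero below $\ell(0)$, is
$$E(b)=(1+(2-p)b)_+^{1/(2-p)},\qquad -\infty\le b<\ell(\infty),$$
read as $e^b$ when $p=2$. We assume throughout that, for some $o\in X$ and $c>0$,
$$V:=c\,d(\cdot,o)^p\quad\text{satisfies}\quad\int(1+V)E(-V)\,dm<\infty.\tag{G}$$
This is automatic if $p<2$ or $m(X)<\infty$.

The functional $\mathcal U$ is *$K$-convex* if any two measures of finite entropy are joined by a geodesic with
$$\mathcal U(\nu_t)\le(1-t)\,\mathcal U(\nu_0)+t\,\mathcal U(\nu_1)-\tfrac K2t(1-t)W^2(\nu_0,\nu_1).$$
Its *slope* is $|\partial\mathcal U|(\mu)=\limsup_{\nu\to\mu}(\mathcal U(\mu)-\mathcal U(\nu))_+/W(\mu,\nu)$, set to $\infty$ where $\mathcal U=\infty$. A *gradient flow* of $\mathcal U$ is a locally absolutely continuous curve $(\nu_t)_{t\ge0}$ of finite entropy, with metric speed $|\dot\nu_t|$, such that
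$$\mathcal U(\nu_0)-\mathcal U(\nu_t)=\int_0^t\Big(\tfrac1p|\dot\nu_s|^p+\tfrac1q|\partial\mathcal U|^q(\nu_s)\Big)ds\qquad(t\ge0).\tag{1}$$
The *$q$-heat flow* is the $L^2(m)$ gradient flow of the Cheeger energy $\mathrm{Ch}(f)=\frac1q\int|\nabla f|^q\,dm$, recalled in §2.

**Theorem.** *Assume (G) and that $\mathcal U$ is $K$-convex for some $K\in\mathbb R$. Let $f_0\in L^2(m)$ with $\mu_0=f_0m\in\mathcal P_p$. Let $f_t$ be the $q$-heat flow from $f_0$, and put $\mu_t=f_tm$.*

1. *The curve $(\mu_t)$ is a gradient flow of $\mathcal U$ in $\mathcal P_p$. The function $t\mapsto\mathcal U(\mu_t)$ is locally absolutely continuous on $[0,\infty)$, and*
$$-\frac d{dt}\mathcal U(\mu_t)=|\dot\mu_t|^p=|\partial\mathcal U|^q(\mu_t)\quad\text{for a.e. }t.$$
2. *If $|\partial\mathcal U|^q$ is convex under linear interpolation of measures, then every gradient flow of $\mathcal U$ from $\mu_0$ equals $(f_tm)$. The same holds if the gradient flow from $\mu_0$ is known to be unique.*
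3. *If $p\le2$, the convexity hypothesis in part 2 holds.*

### Previous results

For $p=2$, the identification is due to Jordan, Kinderlehrer and Otto [10] in $\mathbb R^n$, to Gigli, Kuwada and Ohta [9] on Alexandrov spaces, and to Ambrosio, Gigli and Savaré [3] on metric measure spaces. For $p\neq2$ in Euclidean domains, see [1, 6].

On metric measure spaces the result is due to Kell [11]. Parts 1 and 2 are his main theorem, and part 3 is his accompanying remark. I know of no other proof in this generality. Kell assumes that:

- $X$ is proper and $p<(3+\sqrt5)/2$;
- the ascending and descending slopes of Lipschitz functions agree a.e.;
- for $p>2$, the space is compact and Ahlfors $n$-regular with $n(p-2)<1$.

His growth condition for $p>2$ is (G) with $V$ replaced by the $p$-th power of a positive Lipschitz function. It implies (G), because $(1+s)E(-s)$ is then comparable to a negative power of $1+s$. So the theorem above contains his. (The definition of $W^p$ printed in [11] has a factor $1/p$. The identities there require the usual normalisation, and the factor would only rescale time.)

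### What is new

As in [9, 3, 11], we compare the dissipation, the speed and the slope with the Fisher information
$$F(f)=\int_{\{f>0\}}|\nabla f|^q f^{1-p}\,dm .$$
The contribution is a short proof of each of the three comparisons.

- **Dissipation (§3).** In [3, 11], a moment–entropy estimate is proved for finite measures. It is then transferred to $m$ through a convergence theorem for heat flows with varying reference measure. We add the lost mass to a truncated moment. One Gronwall estimate on the original space then gives mass conservation, finite moments and finite dissipation.
- **Speed (§4).** This is Kuwada's lemma. Its proofs in [9, 3, 4] rest on the Hamilton–Jacobi theory of the Hopf–Lax semigroup, and [11] imports it from [4]. We instead differentiate the distance to a *finitely supported* measure. The potential is then a minimum of finitely many explicit functions, and locality bounds its gradient.
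- **Slope (§5).** We approximate $\ell(f)$ by Lipschitz functions and use the tangent inequality for $U$ against arbitrary measures, singular or not. This removes the smoothing step for which [11] needs Ahlfors regularity.

Parts 1 and 2 also need neither the general identity $|\partial\mathcal U|^q=F$, nor lower semicontinuity of $F$, nor a comparison principle between two heat flows.

Several ideas are borrowed. Coupling moment and entropy, and bounding the slope by a tangent inequality and semicontinuity, come from [3]. Differentiating a Wasserstein distance through a potential is classical for curves already known to be absolutely continuous; see [2, 8]. The midpoint argument for part 2 is Gigli's [7].

## 2. Standard tools

We quote only the following four pieces of background. No result of [11] is used.

**(A) Relaxed slopes.** Write $|Df|$ for the pointwise Lipschitz constant. A *relaxed slope* of $f\in L^2$ is a function in $L^q$ that dominates a weak $L^q$ limit of $|Df_n|$, for some Lipschitz $f_n\to f$ in $L^2$. Let $\mathcal S$ be the vector space of functions having one, and let $|\nabla f|$ be the one of least norm. Set $\mathrm{Ch}=\infty$ outside $\mathcal S$. Then $\mathrm{Ch}$ is convex, lower semicontinuous and densely defined, and the following rules hold.

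- $|\nabla(af+bg)|\le|a||\nabla f|+|b||\nabla g|$. Lipschitz functions with bounded support lie in $\mathcal S$ and satisfy $|\nabla f|\le|Df|$.
- *Locality:* $|\nabla f|=|\nabla g|$ a.e. on $\{f=g\}$, and $|\nabla f|=0$ a.e. on each level set of $f$.
- *Chain rule:* $\phi(f)\in\mathcal S$ and $|\nabla\phi(f)|=\phi'(f)|\nabla f|$ if $\phi$ is nondecreasing, Lipschitz and piecewise $C^1$, with $\phi(0)=0$.
- Each $f\in\mathcal S$ is an $L^2$ limit of Lipschitz $f_n$ with $|Df_n|\to|\nabla f|$ in $L^q$.

These are elementary consequences of the definition; see [3, §4.1] and [4, §§4–5]. In [4] the functions converge in $L^q$. The proofs are the same for $L^2$, provided differences are truncated before being multiplied by a cut-off. We do not use the theorem identifying relaxed slopes with weak upper gradients.

**(B) Hilbert gradient flows** [5, Ch. III]. The $q$-heat flow is continuous from $[0,\infty)$ to $L^2$ and locally Lipschitz on $(0,\infty)$. It satisfies $f_t\in\mathcal S$ for $t>0$ and $-\dot f_t\in\partial\mathrm{Ch}(f_t)$ for a.e. $t$.

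**(C) Optimal transport** [12, Theorems 4.8, 5.10, 6.9, 6.18]. The function $W^p$ is jointly convex. Kantorovich duality holds on $\mathcal P_p$, with both extrema attained. Convergence in $W$ means convergence of the integrals of all continuous $g$ with $|g|\le C(1+V)$. Finitely supported measures are dense.

**(D) Slopes of convex functionals** [2, Corollary 2.4.10]. On a complete metric space, the slope of a lower semicontinuous $K$-convex functional is lower semicontinuous. It is also an upper gradient: along an absolutely continuous curve in the domain, the functional changes by at most the integral of slope times speed.

### Two formulas for the heat flow

Apply the subdifferential inequality in (B) to $f_t+\eta\psi$, with $\psi\in\mathcal S$, and let $\eta\to0^\pm$. Subadditivity gives $|\int\psi\dot f_t\,dm|\le\int|\nabla\psi||\nabla f_t|^{q-1}dm$. Hence
$$\Big|\int\psi\,(f_t-f_s)\,dm\Big|\le\int_s^t\!\!\int|\nabla\psi||\nabla f_\tau|^{q-1}\,dm\,d\tau.\tag{2}$$
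If $\psi=\phi(f_t)$ with $\phi$ as in the chain rule, then $|\nabla(f_t+\eta\psi)|=(1+\eta\phi'(f_t))|\nabla f_t|$ for small $|\eta|$. The same argument gives $-\int\phi(f_t)\dot f_t\,dm=\int\phi'(f_t)|\nabla f_t|^qdm$. With $\Phi(s)=\int_0^s\phi$, this integrates to
$$\int\Phi(f_0)\,dm-\int\Phi(f_t)\,dm=\int_0^t\!\!\int\phi'(f_s)|\nabla f_s|^q\,dm\,ds.\tag{3}$$
Taking $\phi(s)=s\wedge0$ shows that $f_t\ge0$. Taking $\phi(s)=(ks_+)\wedge1$ and letting $k\to\infty$ shows that $\int f_t\,dm\le1$.

### The tangent inequality

For $s\ge0$ and real $b<\ell(\infty)$, convexity of $U$ gives
$$U(s)\ge bs-U^*(b),\qquad U^*(b):=\frac{(1+(2-p)b)\,E(b)}{3-p}\ge0,\tag{4}$$
with equality at $s=E(b)$.

Write $L^1_V=L^1((1+V)m)$ and $V_R=(V-R)_+$. Call a Borel function $g<\ell(\infty)$ *admissible* if $|g|\le C(1+V)$ and $E(g)\in L^1_V$. For every real $b<\ell(\infty)$, the function $b-V_R$ is admissible. Indeed, $E(b-V_R)$ is bounded with bounded support if $p<2$, and is at most $CE(-V)$ if $p\ge2$.

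For admissible $g$ and all $\nu\in\mathcal P_p$, integrating (4) and using $g<\ell(\infty)$ on the singular part gives
$$\mathcal U(\nu)\ge\int g\,d\nu-\int U^*(g)\,dm>-\infty.\tag{5}$$
The first inequality is an equality if $\nu=E(g)m$.

This also yields the classical fact that $\mathcal U$ is lower semicontinuous, so that (D) applies. Given $\nu=\rho m+\nu^\perp$, set $\rho=\infty$ on an $m$-null set carrying $\nu^\perp$. Let $g_k$ be the point of $[-k-V,\ \ell(k)-V_k]$ nearest to $\ell(\rho)$. By monotone convergence, the lower bound in (5) for $g_k$ increases to $\mathcal U(\nu)$. Each $g_k$ is an $(m+\nu)$-a.e. limit of continuous functions between the same bounds. By dominated convergence, $\mathcal U$ is therefore the supremum of the bounds (5) over continuous admissible $g$. Each of these bounds is $W$-continuous.

## 3. Mass conservation and dissipation

In this section and the next, $f_t$ and $\mu_t$ are as in the theorem, and $K$-convexity is not used.

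**Lemma 1.** *For all $t\ge0$ we have $\mu_t\in\mathcal P_p$, and $\int V\,d\mu_t$ is locally bounded in $t$. Moreover, with all terms finite,*
$$\mathcal U(\mu_0)-\mathcal U(\mu_t)=\int_0^tF(f_s)\,ds.$$

*Proof.* Let $\delta_t=1-\int f_t\,dm\ge0$ be the lost mass. For $0<\varepsilon<1$ put
$$U_\varepsilon(s)=\int_0^s\ell(a+\varepsilon)\,da,\qquad A_\varepsilon(t)=\int_0^t\!\!\int\frac{|\nabla f_s|^q}{(f_s+\varepsilon)^{p-1}}\,dm\,ds.$$
Since $\ell$ is increasing and $\ell(a)\le a-1$, we have $U(s)\le U_\varepsilon(s)\le s^2/2$. Formula (3) with $\phi(s)=\ell(s_++\varepsilon)-\ell(\varepsilon)$ reads
$$A_\varepsilon(t)=\int U_\varepsilon(f_0)\,dm-\int U_\varepsilon(f_t)\,dm-\ell(\varepsilon)\,\delta_t.\tag{6}$$

Fix $R\ge1$. Consider the truncated moment in which lost mass is charged the maximal price $R$:
$$N(t)=\int(V\wedge R)f_t\,dm+R\,\delta_t=R-\int(R-V)_+f_t\,dm.$$
On the bounded set $\{V\le R\}$ we have $E(-R)\le E(-V)$. So we can choose $\varepsilon\in(E(-R),1)$ with
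$$\varepsilon\int_{\{V\le R\}}V\,dm\le1+\int VE(-V)\,dm.$$
Below, $C$ denotes constants independent of $R$ and $t$.

Since $\ell(\varepsilon)\ge-R$, we have $-U_\varepsilon(s)\le Rs$. By (4), we also have $-U_\varepsilon(s)\le Vs+U^*(-V)$. Hence $-U_\varepsilon(s)\le(V\wedge R)s+U^*(-V)$, and (6) gives
$$A_\varepsilon(t)\le C+N(t).\tag{7}$$

Now apply (2) with $\psi=(R-V)_+$. Young's inequality and $|DV|^q\le CV$ give
$$
\begin{aligned}
N(t)-N(0)&\le\frac1pA_\varepsilon(t)+\frac1q\int_0^t\!\!\int_{\{V\le R\}}|DV|^q(f_s+\varepsilon)\,dm\,ds\\
&\le\frac1pA_\varepsilon(t)+C\int_0^t(1+N(s))\,ds.
\end{aligned}
$$
Insert (7), absorb $N(t)/p$ into the left side, and use $N(0)\le\int V\,d\mu_0$. Gronwall's lemma gives $N(t)\le Ce^{Ct}$. Letting $R\to\infty$ yields both $\delta_t=0$ and $\int V\,d\mu_t\le Ce^{Ct}$.

The last term of (6) therefore vanishes for every $\varepsilon$. Let $\varepsilon\downarrow0$ and use monotone convergence. The entropies are finite by (5) and the bound $U(s)\le s^2/2$. ∎

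## 4. The speed

**Lemma 2.** *For $0\le s<t$, we have $W(\mu_s,\mu_t)\le\int_s^tF(f_\tau)^{1/p}\,d\tau$.*

*Proof.* Put $v_t=F(f_t)^{1/p}$, which is locally integrable by Lemma 1. Fix a finitely supported probability measure $\sigma$, with masses $\sigma_i>0$ at points $y_1,\dots,y_n$. Kantorovich duality says
$$w(t):=W^p(\mu_t,\sigma)=\max_{a\in\mathbb R^n}\Big(\int\varphi_a\,d\mu_t+\sum_ia_i\sigma_i\Big),\qquad\varphi_a=\min_i\big(d(\cdot,y_i)^p-a_i\big).$$
Call an index $i$ *active* at $x$ if it attains the minimum defining $\varphi_a(x)$. Let $r_a(x)$ be the least value of $d(x,y_i)$ over the active indices.

The function $(R-\varphi_a)_+$ is Lipschitz with bounded support. Where $i$ is active, it equals $(R+a_i-d(\cdot,y_i)^p)_+$. There are finitely many indices, so locality gives
$$|\nabla(R-\varphi_a)_+|\le p\,r_a^{p-1}\quad\text{a.e.}$$
Apply (2) and Hölder's inequality to this function. Since $\varphi_a\wedge R=R-(R-\varphi_a)_+$ and mass is conserved, letting $R\to\infty$ gives
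$$\Big|\int\varphi_a\,d(\mu_t-\mu_s)\Big|\le p\int_s^tv_\tau\Big(\int r_a^p\,d\mu_\tau\Big)^{1/q}d\tau.\tag{8}$$

We have $r_a^p\le C(1+V)$ uniformly in $a$, so (8) shows that $w$ is locally absolutely continuous. The case $n=1$, $y_1=o$ shows that $\int V\,d\mu_t$ is continuous in $t$. By $L^2$ continuity and Scheffé's lemma, $t\mapsto f_t$ is then continuous in $L^1_V$. Thus $\tau\mapsto\int r_a^p\,d\mu_\tau$ is continuous for every $a$.

Let $t>0$ be a Lebesgue point of $v$ at which $w$ is differentiable, and let $a$ be optimal at time $t$. By duality, an optimal plan from $\mu_t$ to $\sigma$ sends almost every $x$ only to points $y_i$ with $i$ active at $x$. Hence $\int r_a^p\,d\mu_t\le w(t)$.

Also $w(t)-w(s)\le\int\varphi_a\,d(\mu_t-\mu_s)$. Dividing (8) by $t-s$ and letting $s\uparrow t$, we obtain
$$w'(t)\le p\,v_t\,w(t)^{1/q}.$$
Therefore $\frac d{dt}(w+\eta)^{1/p}\le v$ a.e., for every $\eta>0$. Integrating and letting $\eta\downarrow0$ gives
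$$W(\mu_t,\sigma)\le W(\mu_s,\sigma)+\int_s^tv_\tau\,d\tau.$$
Finally, let $\sigma\to\mu_s$. ∎

## 5. The slope

**Lemma 3.** *Suppose $\mathcal U$ is $K$-convex. If $f\in\mathcal S$ and $fm\in\mathcal P_p$, then $|\partial\mathcal U|^q(fm)\le F(f)$.*

*Proof. Step 1: regular densities.* Let $g=u-V_R$, where $u$ is bounded and Lipschitz with $\sup u<\ell(\infty)$. Suppose $z=\int E(g)\,dm>0$, and put $\nu_g=z^{-1}E(g)m$. We claim that
$$|\partial\mathcal U|(\nu_g)\le z^{p-2}\,\big\||Dg|\big\|_{L^q(\nu_g)}.\tag{9}$$
The formula for $E$ gives $z^{-1}E(g)=E\big(z^{p-2}g+\ell(1/z)\big)$. So (5) and its equality case yield
$$\mathcal U(\nu_g)-\mathcal U(\nu)\le z^{p-2}\int g\,d(\nu_g-\nu)\qquad\text{for all }\nu\in\mathcal P_p.$$

Let $L_k(x)$ be the least nonnegative number such that
$$g(x)-g(y)\le L_k(x)\,d(x,y)+k\,d(x,y)^p\qquad\text{for all }y.\tag{10}$$
The function $L_k$ is lower semicontinuous. Since
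$$g(x)-g(y)\le C\big(1+d(x,o)^{p-1}+d(x,y)^{p-1}\big)\,d(x,y),$$
for large $k$ it is dominated by $C(1+d(\cdot,o)^{p-1})\in L^q(\nu_g)$. Moreover, $\lim_kL_k(x)\le|Dg|(x)$. Indeed, any number larger than $|Dg|(x)$ works in (10) for $y$ near $x$, and it works for all other $y$ once $k$ is large.

Integrating (10) against an optimal plan gives
$$\int g\,d(\nu_g-\nu)\le\|L_k\|_{L^q(\nu_g)}W(\nu_g,\nu)+k\,W^p(\nu_g,\nu).$$
Divide by $W(\nu_g,\nu)$, let $\nu\to\nu_g$, and then let $k\to\infty$. This proves (9).

*Step 2: approximation.* For $0<\varepsilon<1$, let $u_\varepsilon$ be $\ell(f)$ truncated to $[\ell(\varepsilon),\ell(1/\varepsilon)]$. By the chain rule, $u_\varepsilon-\ell(\varepsilon)$ lies in $\mathcal S$, with minimal relaxed slope
$$G=f^{1-p}|\nabla f|\,\mathbf 1_{\{\varepsilon<f<1/\varepsilon\}}.$$
By (A) and truncation, there are Lipschitz functions $u_{\varepsilon,n}\to u_\varepsilon$ a.e., with values in the same interval, such that $|Du_{\varepsilon,n}|\le G_n$ and $G_n\to G$ in $L^q$.

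Put $g=u_{\varepsilon,n}-V_R$. Let $n\to\infty$, then $\varepsilon\to0$, then $R\to\infty$. We get
$$E(g)\ \longrightarrow\ E(u_\varepsilon-V_R)\ \longrightarrow\ E(\ell(f)-V_R)\ \longrightarrow\ f\qquad\text{in }L^1_V.$$
The three limits are dominated by $E(\ell(1/\varepsilon)-V_R)$, by $f+E(-V_R)$, and by $f$, respectively. Furthermore,
$$\Big(\int|Dg|^qE(g)\,dm\Big)^{1/q}\le\Big(\int G_n^qE(g)\,dm\Big)^{1/q}+C\Big(\int_{\{V\ge R\}}VE(g)\,dm\Big)^{1/q}.$$
The last term vanishes in the iterated limit, because $Vf\in L^1(m)$. Since $E(g)\le1/\varepsilon$, the first integral on the right converges as $n\to\infty$ to
$$\int G^qE(u_\varepsilon-V_R)\,dm\le\int G^qf\,dm\le F(f).$$

A diagonal sequence $g_j$ therefore satisfies $E(g_j)\to f$ in $L^1_V$ and $\limsup_j\int|Dg_j|^qE(g_j)\,dm\le F(f)$. Its normalising constants tend to 1, and $\nu_{g_j}\to fm$ in $\mathcal P_p$. The lemma follows from (9) and lower semicontinuity of the slope. ∎

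## 6. Proof of the theorem

**Part 1.** By Lemmas 1 and 2, both $\mathcal U(\mu_t)$ and $\mu_t$ are locally absolutely continuous on $[0,\infty)$. For a.e. $t$, we have $F(f_t)<\infty$ and
$$F(f_t)=-\frac d{dt}\mathcal U(\mu_t)\le|\partial\mathcal U|(\mu_t)\,|\dot\mu_t|\le F(f_t)^{1/q}F(f_t)^{1/p}=F(f_t).$$
The first inequality follows from the definition of the slope. The second holds factor by factor, by Lemmas 3 and 2. Hence $|\partial\mathcal U|^q(\mu_t)=|\dot\mu_t|^p=F(f_t)$ for a.e. $t$. Integrating gives (1).

**Part 2.** If the gradient flow is unique, part 1 suffices. Now assume that $|\partial\mathcal U|^q$ is convex. Let $(\nu_t)$ be any gradient flow from $\mu_0$, and put $\bar\mu_t=\frac12(\mu_t+\nu_t)$. By convexity of $W^p$, this curve is locally absolutely continuous and $|\dot{\bar\mu}_t|^p\le\frac12(|\dot\mu_t|^p+|\dot\nu_t|^p)$. Using (D), Young's inequality, and then (1) for both flows, we get
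$$\mathcal U(\mu_0)-\mathcal U(\bar\mu_t)\le\int_0^t\Big(\tfrac1p|\dot{\bar\mu}_s|^p+\tfrac1q|\partial\mathcal U|^q(\bar\mu_s)\Big)ds\le\mathcal U(\mu_0)-\frac{\mathcal U(\mu_t)+\mathcal U(\nu_t)}2.$$
The function $U$ is strictly convex and the singular term of $\mathcal U$ is affine. So the absolutely continuous part of $\nu_t$ must equal $f_tm$. This part already has mass one, and hence $\nu_t=f_tm$.

**Part 3.** Let $p\le2$. Then $q/p\ge1$, so
$$\frac{a^q}{s^{p-1}}=\sup_{b\ge0}\big(pb\,a^{q/p}-(p-1)b^qs\big)$$
is jointly convex in $(a,s)$ and nondecreasing in $a$. Thus $F$ is convex on the densities $f\in\mathcal S$ with $fm\in\mathcal P_p$. Its lower semicontinuous envelope on $\mathcal P_p$ is then also convex.

We show that this envelope equals $|\partial\mathcal U|^q$. It is at least $|\partial\mathcal U|^q$ by Lemma 3 and (D). Suppose it is strictly larger at some $\mu$. Then there are $\Lambda>\Lambda'>|\partial\mathcal U|(\mu)$ and a closed ball $B$ about $\mu$, of radius $\eta>0$, on which
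$$F\ge\Lambda^q\qquad\text{and}\qquad\mathcal U\ge\mathcal U(\mu)-\Lambda'\eta.$$

Since $\ell(\infty)=\infty$, we have $\mu=\rho m$. Let $\mu^k_0$ be the normalisation of $(\rho\wedge k)m$, which has an $L^2$ density. Then $\mu_0^k\to\mu$ and $\mathcal U(\mu_0^k)\to\mathcal U(\mu)$, by dominated convergence and the identity $U(\lambda s)=\lambda^{3-p}U(s)+\lambda\ell(\lambda)s$.

For large $k$, the heat flow $\mu^k_t$ starts inside $B$. While it stays in $B$, Lemmas 1 and 2 give
$$\mathcal U(\mu^k_0)-\mathcal U(\mu^k_t)\ge\max\big\{\Lambda^qt,\ \Lambda\,W(\mu^k_0,\mu^k_t)\big\}.$$
The first bound forces the flow to reach distance $\eta$ from $\mu$. At the first such time, the second bound gives
$$\mathcal U(\mu_0^k)-\mathcal U(\mu)+\Lambda'\eta\ge\Lambda\big(\eta-W(\mu_0^k,\mu)\big).$$
Letting $k\to\infty$ yields $\Lambda'\ge\Lambda$, a contradiction. ∎
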